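# Sharp regularity and decay thresholds in dispersive estimates for the wave equation with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge5$ we determine the regularity $k$ and the decay rate $\delta$ that a potential needs for the wave group of $-\Delta+V$ to satisfy, away from zero frequency, all the $L^{p'}\to L^p$ estimates of the free group, $2\le p<\infty$. The conditions are $k\ge (n-5)/2$ and $\delta\ge(n-1)/2$. In dimensions four and five no regularity is needed. We also prove the high-frequency Schrödinger dispersive estimate for $C^{(n-3)/2}$ potentials in every dimension $n\ge4$.

## 1. Introduction

Throughout, $n\ge4$, $\sigma=(n-1)/2$, $G_0=-\Delta$ and $G=-\Delta+V$ on $\mathbb R^n$, with $V$ real and bounded. Fix a smooth function $\chi$ that vanishes near $(-\infty,0]$ and equals $1$ near $+\infty$. Functions of $\sqrt G$ are taken to vanish on the nonpositive spectrum. For $2\le p<\infty$ and $\alpha=1-2/p$, consider
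$$
\|e^{it\sqrt G}G^{-s/2}\chi(\sqrt G)\|_{L^{p'}\to L^p}\le C|t|^{-\alpha\sigma},\qquad t\ne0. \tag{1}
$$
We say that (1) holds *without loss* if it holds with the free exponent $s=\alpha(n+1)/2$.

### Previous results

Vodev [V] assumed $V=O(\langle x\rangle^{-\delta})$ with $\delta>(n+1)/2$. He proved (1) without loss for $p<2(n-1)/(n-3)$, and with $s=\alpha(n-1)$ for all $p$. He suggested that $(n-3)/2$ derivatives of $V$ should remove the loss, and that fewer should not.

Cardoso and Vodev [CV] proved (1) without loss for $4\le n\le7$, when $V$ has $(n-3)/2$ derivatives decaying at a rate $\delta>(n+1)/2$. They left $n\ge8$ open. In general dimensions, Beals [B] treated Schwartz potentials. The wave operator bounds of Yajima and Finco–Yajima [Y, FY] cover potentials with more than $\frac{n-2}2-\frac1{n-1}$ derivatives and decay $\delta>n+2$; see [CCV2].

For $e^{itG}$, Goldberg and Visan [GV] showed that the dispersive estimate can fail below $C^{(n-3)/2}$. It was proved above this threshold for $n=4,5$ by Cardoso, Cuevas and Vodev [CCV1], and at the threshold for $n=5,7$ by Erdoğan and Green [EG].

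### New results

Write $|W|_\delta=\|\langle x\rangle^\delta W\|_\infty$. For $k\ge0$, we say that $V\in\mathcal B^k_\delta$, with norm at most $C$, if $|V|_\delta\le C$ and for each $\nu\ge1$ there is a function $V_\nu$ with
$$
\operatorname{supp}\widehat{V_\nu}\subset\{|\xi|\le\nu\},\qquad |V-V_\nu|_\delta\le C\nu^{-k}.
$$
Thus $\mathcal B^0_\delta$ consists of all $V=O(\langle x\rangle^{-\delta})$. By Taylor's formula, applied to a smooth frequency truncation, $\mathcal B^k_\delta$ contains the usual weighted Hölder class $C^k_\delta$. Put
$$
\delta_4=\tfrac74,\qquad \delta_n=\tfrac{n-1}2\quad(n\ge5).
$$
For real $\varphi\in C_c^\infty(0,\infty)$ and $\lambda\ge1$, let
$$
\Phi_\lambda(t)=e^{it\sqrt G}\varphi(\sqrt G/\lambda)-e^{it\sqrt{G_0}}\varphi(\sqrt{G_0}/\lambda).
$$
In the following four theorems, $0\le k\le(n-3)/2$.

**Theorem 1.** *If $V\in\mathcal B^k_\delta$ with $\delta>\delta_n$, then*
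$$\|\Phi_\lambda(t)\|_{L^1\to L^\infty}\le C\lambda^{n-2-k}|t|^{-\sigma}.$$

For $k=0$, the bound in [V] has $\lambda^{n-1}$ and requires $\delta>(n+1)/2$.

**Theorem 2.** *If $V\in\mathcal B^k_{\delta}$ with $\delta\ge\delta_n$, then (1) holds for $2\le p<\infty$ and*
$$s\ge\max\{\alpha(n+1)/2,\ \alpha(n-1-k)-1\}.$$
*In particular, there is no loss for any $p$ if $k\ge(n-5)/2$. For $k=0$ and $n\ge6$, there is no loss for $p\le2(n-3)/(n-5)$.*

**Theorem 3.** *(a) Let $0\le\varphi\not\equiv0$ and $V=\varepsilon(1-|x|^2)_+^k$, with $\varepsilon\neq0$ small. (For $k=0$ this is a multiple of the indicator of the unit ball.) Then $\|\Phi_\lambda(2)\|_{L^1\to L^\infty}\ge c\lambda^{n-2-k}$ for large $\lambda$, and (1) requires $s\ge\alpha n-2-k$.*

*(b) For each $\delta>1$ there is a smooth $V$, with $V$ and all its derivatives $O(\langle x\rangle^{-\delta})$, for which (1) fails for every $s$ whenever $\alpha\sigma>\delta$.*

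**Corollary.** *Let $n\ge5$, $k\ge0$ and $\delta>1$. Estimate (1) holds without loss for all real $V\in\mathcal B^k_\delta$ and all $2\le p<\infty$ if and only if*
$$k\ge\frac{n-5}2\quad\text{and}\quad\delta\ge\frac{n-1}2 .$$

The wave equation therefore needs one derivative fewer than was expected. Theorems 1 and 2 also prove, in all dimensions, the conjecture stated in [CV], whose hypotheses imply $V\in\mathcal B^{\lfloor (n-3)/2\rfloor}_{n/2}$.

**Theorem 4.** *If $V\in\mathcal B^k_\delta$ with $\delta>\delta_n+1$, and $r=(n-3)/2-k$, then*
$$\|e^{itG}G^{-r/2}\chi(\sqrt G)\|_{L^1\to L^\infty}\le C|t|^{-n/2}.$$

This relation between regularity and loss was conjectured in [MV]. The case $r=0$ reaches the Goldberg–Visan threshold in every dimension.

Low frequencies are treated, under stronger decay, in [M, MV]. We do not determine the optimal decay for $n=4$, which lies in $[3/2,7/4]$. Nor do we determine the exact range of $p$ when $k<(n-5)/2$.

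The proof rests on two observations. An outgoing and an incoming wave cross transversally, which saves one derivative and, for $n\ge5$, one power of decay. Also, a potential of frequency $\nu$ turns a wave of frequency $\lambda$ through an angle $O(\nu/\lambda)$. This replaces the multiple integrations by parts of [CV, EG]. The finite Born expansion and the interpolation with an $L^2$ gain follow [V, CV].

## 2. Reduction to a kernel estimate

Write $(f,g)=\int fg$ and $R_U(\mu)=(-\Delta+U-(\mu+i0)^2)^{-1}$ for $\mu>0$. These operators are symmetric for this pairing. The letter $N$ denotes an arbitrarily large integer. We use the free dispersive estimates and the following standard facts (see [A] and [V, §§2–3]), in which $b>1/2$.

* **Free kernel.** $R_0(\mu)$ is convolution with $e^{i\mu|z|}\mu^{n-2}a_0(\mu|z|)$, where $|a_0^{(j)}(r)|\lesssim r^{-j}(r^{-\sigma}+r^{2-n})$. For $r\ge1$, $a_0(r)-c_nr^{-\sigma}$ is a symbol of order $-\sigma-1$, with $c_n\ne0$.
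* **Trace lemma and local smoothing.** We have $\|\hat f\|_{L^2(|\xi|=\mu)}\lesssim\|\langle z\rangle^bf\|_2$ and $\int\|\langle z\rangle^{-b}e^{is\sqrt{G_0}}f\|_2^2\,ds\lesssim\|f\|_2^2$.
* **Limiting absorption.** If $U$ is real and $|U|_{2b}<\infty$, then for each $\mu_0>0$,
$$\|\langle z\rangle^{-b}R_U(\mu)\langle z\rangle^{-b}\|_{2\to2}\lesssim\mu^{-1},\qquad\mu\ge\mu_0. \tag{2}$$

By a Neumann series, (2) is uniform under perturbations of $U$ that are small in $|\cdot|_{2b}$.

**Lemma 5** (compare [MV, Lemma A.1]). *For $F\in C_c^\infty(\mathbb R)$, $L\ge1$ and $1\le p\le\infty$,*
$$\|F(G/L^2)-F(G_0/L^2)\|_{p\to p}\le C(F,\|V\|_\infty)L^{-2}.$$

*Proof.* Rescale to $H=-\Delta+W$, where $\|W\|_\infty\lesssim L^{-2}$. Repeated commutation with the weight shows that $(H-\zeta)^{-1}$ has norm $O(|\operatorname{Im}\zeta|^{-n-1})$ on $L^2(\langle z-y\rangle^{2n}dz)$, for bounded $\zeta$ and uniformly in $y$. Let $\tilde F(r)=e^rF(r)$. By the Helffer–Sjöstrand formula, $\tilde F(H)=O(1)$ and $\tilde F(H)-\tilde F(G_0)=O(L^{-2})$ on this space, which embeds in $L^1$.

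By the Feynman–Kac formula, $|(e^{-H}-e^{-G_0})\delta_y|\lesssim L^{-2}e^{-G_0}\delta_y$. Writing $F(H)=\tilde F(H)e^{-H}$ proves the case $p=1$. Duality and interpolation give the rest. ∎

Put $\psi(r)=r\varphi(r)$, and fix $\psi_1\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}\varphi$. Let $P=\chi_0(G_0/(K\lambda)^2)$, where $\chi_0\in C_c^\infty(\mathbb R)$ is real and equals $1$ near $0$, and $K$ is a large constant. Set $P_y=P\delta_y$.

If $f$ is bounded and supported in $\lambda\operatorname{supp}\varphi$, then $f(\sqrt G):L^1\to L^\infty$ is bounded, by the heat kernel bound. It is unchanged by multiplication by $\chi_0(G/(K\lambda)^2)$. Lemma 5 and absorption, for $K$ large, give
$$
\|f(\sqrt G)-Pf(\sqrt G)P\|_{1\to\infty}\lesssim\lambda^{-2}\|Pf(\sqrt G)P\|_{1\to\infty}. \tag{3}
$$

Fix $x,y\in\mathbb R^n$ and $t\ne0$, and put $\Lambda=\langle t-|x|-|y|\rangle$. For an operator family $A(\mu)$, define
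$$
I_t[A;f,g]=\lambda\int e^{-it\mu}\psi(\mu/\lambda)(A(\mu)f,g)\,d\mu,\qquad I_t[A]=I_t[A;P_y,P_x].
$$
By Stone's formula,
$$
\pi i\,(\Phi_\lambda(-t)P_y,P_x)=I_t[R_V-R_0]-\overline{I_{-t}[R_V-R_0]}. \tag{4}
$$

**Proposition 6.** *Let $0\le k\le\sigma-1$, $\tau\ge0$, $\delta>\delta_n+\tau$ and $V\in\mathcal B^k_\delta$. Then*
$$|I_t[R_V-R_0]|\lesssim\lambda^{n-2-k}|t|^{-\sigma}\Lambda^{-\tau}.$$

Theorem 1 follows from the case $\tau=0$, (3), (4) and the free bound $\lambda^{\sigma+1}|t|^{-\sigma}$. Sections 3–6 prove the proposition, using
$$
R_V-R_0=\sum_{m=1}^{n-1}(-R_0V)^mR_0+(-1)^n(R_0V)^{n-1}R_VVR_0. \tag{5}
$$

## 3. The first Born term

For $\mu/\lambda\in\operatorname{supp}\psi_1$ and $r=|z|$,
$$
R_0(\mu)P_0(z)=e^{i\mu r}\lambda^{\sigma-1}r^{-\sigma}h(\mu/\lambda,\lambda r),\qquad |\partial_u^i\partial_v^jh(u,v)|\lesssim v^{-j}. \tag{6}
$$
To see this, scale to $\lambda=1$. The left side is smooth in $(\mu,z)$. It differs from the free kernel by the inverse Fourier transform of a smooth symbol, which decays rapidly, with all derivatives, for $|z|\ge1$.

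**Lemma 7.** $|I_t[R_0VR_0]|\lesssim\lambda^{n-2-k}|t|^{-\sigma}\Lambda^{-\tau}$.

*Proof.* Let $\ell=|x-y|$, and take the first axis parallel to $x-y$. Use ellipsoidal coordinates
$$
z=\tfrac12(x+y)+\tfrac12\big(a\zeta_1,\sqrt{a^2-\ell^2}\,\zeta'\big),\qquad a>\ell,\quad\zeta=(\zeta_1,\zeta')\in S^{n-1}.
$$
The distances to the foci are $r_\pm=(a\pm\ell\zeta_1)/2$. A direct computation gives
$$
(r_+r_-)^{-\sigma}dz=\tfrac12\vartheta^{n-3}\,da\,d\zeta,\qquad \vartheta^2=\frac{a^2-\ell^2}{a^2-\ell^2\zeta_1^2}\le1,
$$
and $|\partial_a^jz|\lesssim\vartheta^{-1}(a-\ell)^{1-j}$ for $j\ge1$. By (6),
$$
I_t[R_0VR_0]=\lambda^{n-2}\iiint e^{i\mu(a-t)}H(\mu,a,\zeta)V(z)\,da\,d\zeta\,d\mu,
$$
where $H$ is supported in $\mu\sim\lambda$ and $|\partial_\mu^i\partial_a^jH|\lesssim\vartheta^{n-3}\lambda^{-i}(a-\ell)^{-j}$.

Put $\Xi=\vartheta^{-1}+(a-\ell)^{-1}\ge1$. We claim that
$$
|I_t[R_0VR_0]|\lesssim\lambda^{n-2}\int_\ell^\infty\lambda\langle\lambda(t-a)\rangle^{-N}J(a)\,da, \tag{7}
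$$
where
$$
J(a)=\int_{S^{n-1}}\vartheta^{n-3}\min(1,\Xi/\lambda)^k\langle z\rangle^{-\delta}d\zeta .
$$
For $k=0$, integrate by parts in $\mu$. For $k>0$, write $V=\sum W_\nu$ over dyadic $\nu\ge1$, with $W_1=V_1$ and $W_\nu=V_\nu-V_{\nu/2}$. Bernstein's inequality gives $|\nabla^jW_\nu|_\delta\lesssim\nu^{j-k}$.

Insert a smooth dyadic partition of unity in $a-\ell$. For fixed $\zeta$, $\Xi$ is comparable to a constant on each piece. Integrating by parts in $a$ either $N$ times or not at all produces the factor $\nu^{-k}\min(1,\nu\Xi/\lambda)^N$. Its sum over $\nu$ is $O(\min(1,\Xi/\lambda)^k)$. Integration by parts in $\mu$ now gives (7).

Next we show that for $\rho\ge1$,
$$
\int_{\{\zeta:\,|z|\le\rho\}}\vartheta^{n-3}\,\Xi^{\sigma-1}d\zeta\lesssim(\rho/a)^\sigma. \tag{8}
$$
Write $d\zeta=|\zeta'|^{n-3}d\zeta_1\,d\omega$, with $\omega\in S^{n-2}$. Let $r_\perp=\frac12\sqrt{a^2-\ell^2}\,|\zeta'|$ be the distance from $z$ to the axis. Since $\vartheta|\zeta'|\le\sqrt{a^2-\ell^2}/a$,
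$$
\vartheta^{n-3}\Xi^{\sigma-1}|\zeta'|^{n-3}=(\vartheta^2|\zeta'|^2\Xi)^{\sigma-1}\le\big(2(1+r_\perp)/a\big)^{\sigma-1}.
$$
The condition $|z|\le\rho$ restricts $\zeta_1$ to an interval of length $4\rho/a$. For each $\zeta_1$, it restricts $\omega$ to a set of measure $O(\min(1,\rho/r_\perp)^{n-2})$. This proves (8).

The set in (8) is empty unless $\big|a-|x|-|y|\big|\le2\rho$. Summing over dyadic $\rho$, and using $k\le\sigma-1$ and $\delta>\sigma+\tau$, we obtain
$$
J(a)\lesssim\min(1,\lambda^{-k}a^{-\sigma})\,\Lambda^{-\tau}\langle t-a\rangle^\tau.
$$
In (7), use the second entry of the minimum where $|t-a|\le|t|/2$. Elsewhere use the first, and gain $(\lambda|t|)^{-\sigma}$ from the rapidly decreasing factor. ∎

## 4. Weighted estimates

Let $\gamma_n=\min(1,\sigma/2)$, so that $\delta_n=\max(1+\gamma_n,\sigma+1-\gamma_n)$. Choose $\gamma<\gamma_n$ close to $\gamma_n$, $b\in(1/2,3/4)$ close to $1/2$, and $d,\delta'$ such that
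$$
\beta:=2b(1-\gamma),\qquad d>\max(2b+\gamma,\ \sigma+\beta),\qquad d+\tau<\delta'<\delta .
$$

Fix a real Schwartz function $\eta$, with Fourier support in the unit ball, such that $1-\eta$ vanishes at $0$ to order at least $\delta$. For $T\ge1$ put $W^T=\eta(\cdot/T)W$. Then
$$
|W-W^T|_{d_1}\lesssim T^{d_1-d_2}|W|_{d_2},\qquad0\le d_1\le d_2\le\delta. \tag{9}
$$
Hence there is $T_0\ge1$ such that (2) is uniform for $U\in\{0,V,V^T\}$, $T\ge T_0$. In Sections 4–6, $U$ is one of these potentials.

For functions of $(s,z)\in\mathbb R^{1+n}$ write $\hat u(\mu)=\int e^{is\mu}u(s)\,ds$. We regard $\mathbf R_U(\mu)=\psi_1(\mu/\lambda)R_U(\mu)$ as a Fourier multiplier in time. Integration by parts in $\mu$ shows that the convolution kernel $E$ of $\mathbf R_0$ satisfies
$$
|E(s,z)|\lesssim\lambda^\sigma(|z|^{-\sigma}+|z|^{2-n})\langle\lambda(s-|z|)\rangle^{-N}. \tag{10}
$$
With $w=|s|+\langle z\rangle$, define
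$$
\|F\|_{\mathcal Y}=\|w^\gamma\langle z\rangle^bF\|_{L^2_{s,z}},\qquad\|u\|_{\mathcal X}=\|w^\gamma\langle z\rangle^{-b-\gamma}u\|_{L^2_{s,z}}.
$$
Multiplication by $W$ maps $\mathcal X$ to $\mathcal Y$ with norm at most $|W|_d$.

**Lemma 8.** *(a) $\|\mathbf R_U\|_{\mathcal Y\to\mathcal X}\lesssim\lambda^{-1}$.*

*(b) Let $q=\langle z\rangle^{-b}\langle z/T\rangle^{-N}$. For $U\in\{0,V^T\}$, $\mu\sim\lambda$ and $j\le N$, we have $\|q\,\partial_\mu^jR_U\,q\|_{2\to2}\lesssim\lambda^{-1}T^j$.*

*Proof.* Fix $b'\in(1/2,b)$. For $\rho,\rho'\ge1$ put $\rho_*=\max(\rho,\rho')$ and $M(\mu)=1_{|z|\le\rho}\mathbf R_0(\mu)1_{|z|\le\rho'}$. Then
$$
\|\partial_\mu^jM\|\lesssim\lambda^{-1}(\rho\rho')^{b'}\rho_*^j. \tag{11}
$$
For $j=0$ this is (2). For $j>0$, split the inverse Fourier transform of $M$ smoothly at $|s|\sim\rho_*$. On $|s|\ge4\rho_*$ its norm is $O((\lambda|s|)^{-N})$, by (10) and Schur's test. Bernstein's inequality applies to the remaining part.

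Summing (11) over dyadic annuli gives (b) for $U=0$. It also gives, for some $\gamma'\in(\gamma,1)$,
$$
\|\langle z\rangle^{-b-\gamma}(\mathbf R_0(\mu)-\mathbf R_0(\mu'))\langle z\rangle^{-b-\gamma}\|\lesssim\lambda^{-1}\min(1,|\mu-\mu'|)^{\gamma'}.
$$
The same bound holds for $\mathbf R_U$. Indeed,
$$
R_U(\mu)-R_U(\mu')=(1-R_U(\mu)U)(R_0(\mu)-R_0(\mu'))(1-UR_U(\mu')),
$$
and the outer factors are bounded on the relevant weighted spaces, by (2) and $d>2b+\gamma$. Part (a) now follows from this bound, (2), and the identity
$$
\||s|^\gamma u\|_2^2=c_\gamma\iint\|\hat u(\mu)-\hat u(\mu')\|_2^2\,|\mu-\mu'|^{-1-2\gamma}d\mu\,d\mu'.
$$

For (b) with $U=V^T$, put $Q=qR_0q$ and $W=q^{-2}U$. Both $W$ and $(1+QW)^{-1}=1-qR_UqW$ are uniformly bounded. Now differentiate $qR_Uq=(1+QW)^{-1}Q$. ∎

Put $c=1/\sigma$. Call $f$ a *source at $y$* if $|f(z)|\le C_N\lambda^n\langle\lambda^c(z-y)\rangle^{-N}$ for all $N$, with uniform constants. Set $\mathcal E_f=1+\|f\|_2$, and define $u_f$ by $\hat u_f=\mathbf R_0f$. For example, $P_y$ is a source at $y$, with $\mathcal E_{P_y}\sim\lambda^{n/2}$.

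Convolution with (10) gives
$$
|u_f(s,z)|\lesssim\lambda^{n+\sigma}\langle z-y\rangle^{-\sigma}\langle\lambda^c(s-|z-y|)\rangle^{-N}. \tag{12}
$$
We also have
$$
\|\langle z\rangle^{-b}\langle s-|z-y|\rangle^Nu_f\|_{L^2_{s,z}}\lesssim\lambda^{-1}\mathcal E_f. \tag{13}
$$
Where $|s-|z-y||\ge1$, this follows from (12). Elsewhere it follows from local smoothing, because $-i\mu R_0(\mu)$ is the Fourier transform of $1_{s>0}\cos(s\sqrt{G_0})$.

Let $\tilde u_f(s)=u_f(s+|y|)$. Since $\big||z-y|-|y|\big|\le|z|$, (13) implies
$$
\|\tilde u_f\|_{\mathcal X}+\|\langle s/T\rangle^Nq\,\tilde u_f\|_2\lesssim\lambda^{-1}\mathcal E_f. \tag{14}
$$
Finally, (6) gives
$$
\|\langle s-|z-x|\rangle^Nu_{P_x}(s,z)\|_{L^2_s}\lesssim\lambda^{n/2-1}|z-x|^{-\sigma}. \tag{15}
$$

## 5. A bilinear estimate

**Lemma 9.** *Let $u=\mathbf R_0F$ and $v=\mathbf R_0F'$. Uniformly in $a\in\mathbb R$, $x\in\mathbb R^n$ and $\rho\ge1$,*
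$$
\iint_{|z|\le\rho}|u(s,z)\,v(a-s,z)|\,ds\,dz\lesssim\lambda^{-2}\rho^\beta\|F\|_{\mathcal Y}\|F'\|_{\mathcal Y}, \tag{16}
$$
$$
\iint_{|z|\le\rho}|u(s,z)\,u_{P_x}(a-s,z)|\,ds\,dz\lesssim\lambda^{n/2-2}\rho^\beta\langle x/\rho\rangle^{-\sigma}\|F\|_{\mathcal Y}. \tag{17}
$$

*Proof.* Put $\phi(z)=|z|+|z-x|$ and $\bar\rho=\rho^{2b}$. In polar coordinates about either $0$ or $x$,
$$\partial_r\phi=\tfrac12|\nabla\phi|^2. \tag{18}$$
For dyadic $1\le L\le L'$, let $\Theta^2=|\nabla\phi|^2+L'/\bar\rho$ and
$$
\Omega=\{|z|\le\rho,\ \ L\le\langle s-|z|\rangle<2L,\ \ |a-s-|z-x||\le2L'\}.
$$
On $\Omega$ we have $|\phi-a|\le4L'$.

*Step 1.* We prove
$$
\iint_\Omega\Theta^2|u|^2\lesssim\lambda^{-2}L'L^{-2\gamma}\|F\|_{\mathcal Y}^2. \tag{19}
$$
Split $F=F^\flat+F^\sharp$, where $F^\flat=F1_{|s|+|z|\le L/4}$ if $L\ge2$, and $F^\flat=0$ if $L=1$. Split $u$ accordingly. Then $B:=\|\langle z\rangle^bF^\sharp\|_2\lesssim L^{-\gamma}\|F\|_{\mathcal Y}$.

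By (2), $\|\langle z\rangle^{-b}u^\sharp\|_2\lesssim\lambda^{-1}B$. This handles the term $L'/\bar\rho$ for $u^\sharp$.

For the term $|\nabla\phi|^2$, we may assume by density that $F^\sharp\in C_c^\infty$. Write $u^\sharp=\partial_s\Psi$, where $\Psi$ is the retarded solution of
$$(\partial_s^2-\Delta)\Psi=H,\qquad \hat H=i\mu^{-1}\psi_1(\mu/\lambda)\widehat{F^\sharp}.$$
Then $\|\langle z\rangle^bH\|_2\lesssim\lambda^{-1}B$. Let $\phi_1=|z|$ and $\phi_2=-|z-x|$. Multiply the equation by $h(s-\phi_i)\overline{\partial_s\Psi}$, where $h\ge0$ is bounded, Lipschitz and nonincreasing, as in Alinhac's ghost weight method [Al]. Since $|\nabla\phi_i|=1$ and the energy vanishes at $s=-\infty$,
$$
\tfrac12\iint|h'(s-\phi_i)|\,|\nabla\Psi+\nabla\phi_i\,\partial_s\Psi|^2\le\|h\|_\infty\iint|H||u^\sharp|\lesssim\|h\|_\infty\lambda^{-2}B^2 .
$$
For each $i$ we can arrange $h'(s-\phi_i)=-1$ on $\Omega$, with $\|h\|_\infty\le4L'$. The two vectors $\nabla\Psi+\nabla\phi_i\,\partial_s\Psi$ differ by $u^\sharp\nabla\phi$. This proves (19) for $u^\sharp$.

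For $(s,z)\in\Omega$ and $(s',z')\in\operatorname{supp}F^\flat$, we have $|s-s'-|z-z'||\ge L/4$. By (10) and Young's inequality, $u^\flat$ has $L^2$ norm $O(\lambda^{-1}L^{-2}\|F\|_2)$ on $\Omega\cap\{|z|\le L\}$. This suffices, since $\Theta^2\lesssim L'$. On the rest of $\Omega$, (10) gives $|u^\flat|\lesssim\lambda^{-1}L^{-2}|z|^{-\sigma}\|F\|_2$, while (18) gives $\iint_\Omega\Theta^2|z|^{-2\sigma}\lesssim LL'$. Thus (19) holds.

*Step 2: proof of (16).* Decompose into the regions $\langle s-|z|\rangle\sim L_1$, $\langle a-s-|z|\rangle\sim L_2$. Apply (19) to both waves with $L'=\max(L_1,L_2)$ and $x=0$, so that $|\nabla\phi|=2$. By Cauchy–Schwarz, it remains to note that
$$
\sum_{L_1,L_2}\min(L',\bar\rho)(L_1L_2)^{-\gamma}\lesssim\bar\rho^{1-\gamma}=\rho^\beta .
$$

*Step 3: proof of (17).* Split $u_{P_x}$ according to unit intervals of $s-|z-x|$. By (15) and a translation of $a$, it suffices to treat one piece, supported in $|s-|z-x||\le1$. Take $L'=L$. We claim that for $0\le\gamma_1<\gamma_n$,
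$$
\int_{|z|\le\rho,\ |\phi-a|\le4L}\Theta^{-2}|z-x|^{-2\sigma}dz\lesssim L(\bar\rho/L)^{2-2\gamma_1}\langle x/\rho\rangle^{-2\sigma}. \tag{20}
$$
If $|x|\le2\rho$, use polar coordinates about $x$. Otherwise use $|z-x|^{-1}\lesssim(\rho/|x|)|z|^{-1}$ and polar coordinates about $0$.

Consider a ray making an angle $\omega$ with the segment joining the two centres (with any fixed axis if $x=0$). On this ray $|\nabla\phi|\ge2\sin(\omega/2)$, by the exterior angle theorem. By (18), the ray meets the domain in a set of length $O(\min(\rho,L/\omega^2))$. The resulting integral is therefore at most a constant times
$$
L\int_0^\pi(\omega^2+L/\bar\rho)^{-2}\omega^{n-2}d\omega\le L(\bar\rho/L)^{2-2\gamma_1}\int_0^\pi\omega^{n-2-4\gamma_1}d\omega .
$$
This proves (20), since $4\gamma_1<n-1$.

By (15), (19) and (20), the region $\langle s-|z|\rangle\sim L$ contributes at most $(L/\bar\rho)^{\gamma_1-\gamma}$ times the right side of (17). Take $\gamma_1\in(\gamma,\gamma_n)$ for $L\le\bar\rho$ and $\gamma_1=0$ for $L>\bar\rho$, and sum. ∎

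## 6. The higher Born terms

A *chain of length $m\ge2$* is an operator family
$$A=R_0W_mR_{U_{m-1}}W_{m-1}\cdots R_{U_1}W_1R_0 .$$
It is *free* if all $U_i=0$. Let $A^T$ be the chain obtained by replacing each $W_i$ by $W_i^T$, and each $R_V$ by $R_{V^T}$. Reversing a chain and interchanging $f$ and $g$ leaves $I_t[A;f,g]$ unchanged.

**Lemma 10.** *Let $f,g$ be sources at $y,x$ respectively, and let $2\le j\le m$. Then*
$$|I_t[A;f,g]|\lesssim\lambda^{-m}\mathcal E_f\mathcal E_g\prod|W_i|_{2b}, \tag{21}$$
$$|I_t[A^T;f,g]|\lesssim\lambda^{-m}\mathcal E_f\mathcal E_g(T/\Lambda)^N\prod|W_i|_{2b}, \tag{22}$$
$$|I_t[A;f,P_x]|\lesssim\lambda^{n/2-m}\mathcal E_f\langle x\rangle^{-\sigma}\prod|W_i|_d, \tag{23}$$
$$|I_t[A;f,P_x]|\lesssim\lambda^{n/2-m}\mathcal E_f\,|W_j|_{d-\sigma}\prod_{i\ne j}|W_i|_d. \tag{24}$$
*If $g=P_x$, the factor $\mathcal E_g$ in (22) may be replaced by $\lambda^{n/2}(T/\langle x\rangle)^\sigma$.*

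*Proof.* Express the two outer factors through the Fourier transforms of $\tilde u_f$ and $\tilde u_g$. The exponential in $I_t$ becomes $e^{-ia\mu}$, where $a=t-|x|-|y|$.

Estimate (21) follows from (2), (13) and Cauchy–Schwarz. For (22), integrate by parts $N$ times in $\mu$ if $|a|\ge1$, and use Lemma 8(b), (14) and $\|q^{-2}W_i^T\|_\infty\lesssim|W_i|_{2b}$.

For the last assertion, (15) gives
$$\|\langle z\rangle^{-\sigma}\langle s/T\rangle^Nq\,\tilde u_{P_x}\|_2\lesssim\lambda^{n/2-1}\langle x\rangle^{-\sigma},$$
because $2b+2\sigma>n$. The extra weight $\langle z\rangle^\sigma$ on $W_m^T$ costs $T^\sigma$.

For (23) and (24), cut the chain at $W_j$. Use $R_U=R_0(1-UR_U)$, Lemma 8(a) and (14). The wave arriving from $f$, including the multiplier $\psi(\mu/\lambda)$, is $u=\mathbf R_0F$ with
$$\|F\|_{\mathcal Y}\lesssim\lambda^{1-j}\mathcal E_f\prod_{i<j}|W_i|_d.$$
If $j=m$, the wave arriving from $P_x$ is $v=\tilde u_{P_x}$. If $j<m$, it is $v=\mathbf R_0F'$ with $\|F'\|_{\mathcal Y}\lesssim\lambda^{n/2+j-m}\prod_{i>j}|W_i|_d$. In both cases
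$$I_t=2\pi\lambda\iint W_j(z)u(s,z)v(a-s,z)\,ds\,dz.$$
Apply Lemma 9 on dyadic annuli and use $d>\sigma+\beta$. This gives (24). Taking $j=m$ and using $\langle x/\rho\rangle\ge\langle x\rangle/\rho$ gives (23). ∎

The next lemma shows that, for potentials of low frequency, only a narrow sector of each source matters. Put
$$\theta_0=\max\big\{\lambda^{c-1},\ (\lambda^{1-c}|t|)^{-1/2}\big\}.$$

**Lemma 11.** *Let $\theta\ge\theta_0$. Let $A$ be a free chain whose potentials are Schwartz functions with Fourier support in $|\xi|\le3\lambda\theta$. There are sources $f$ at $y$ and $g$ at $x$, with $\mathcal E_f+\mathcal E_g\lesssim\lambda^{n/2}\theta^\sigma$, such that $I_t[A;f,P_x]=I_t[A;f,g]$ and*
$$
|I_t[A]-I_t[A;f,P_x]|\lesssim\lambda^{-N}\langle t\rangle^{-\sigma}\Lambda^{-\tau}\prod\|\langle z\rangle^\tau W_i\|_1 .
$$

*Proof.* We may assume that $\theta$ is small, since otherwise $f=P_y$ and $g=P_x$ will do. Put $\nu=\lambda\theta\ge\lambda^c$. Take a smooth partition of unity $\Gamma_\kappa(\xi)=\Gamma((\xi-\kappa)/\nu)$, $\kappa\in\nu\mathbb Z^n$, with $\Gamma$ compactly supported. Only $|\kappa|\lesssim\lambda$ contribute to $P_y=\sum\Gamma_\kappa(D)P_y$.

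In $I_t[A;\Gamma_\kappa(D)P_y,P_x]$, all spatial frequencies remain within $O(\nu)$ of $\kappa$. We may therefore multiply each resolvent by a smooth cutoff adapted to such a ball. The expression becomes a constant multiple of
$$
\lambda\int_{s_0+\dots+s_m=t}\int\prod_{i=0}^mE_i(s_i,z_{i+1}-z_i)\prod_{i=1}^mW_i(z_i)\,dz\,ds, \tag{25}
$$
where $z_0=y$ and $z_{m+1}=x$. Each $E_i$ is the space-time kernel of $R_0$ with smooth cutoffs to $\mu\sim\lambda$ and $|\xi-\kappa|\lesssim\nu$. By (12),
$$|E_i|\lesssim\lambda^{n+\sigma}\mathcal M,\qquad \mathcal M(s,z)=\langle s\rangle^{-\sigma}\langle s-|z|\rangle^{-\tau-2}.$$

Let $e_\kappa=\kappa/|\kappa|$ (any unit vector if $\kappa=0$). Let $\mathcal C=\{(s,z):|z-se_\kappa|\le C_1\theta s\}$, with $C_1$ large. We claim that, with $C$ independent of $N$,
$$
|E_i(s,z)|\lesssim\lambda^C\langle\nu\operatorname{dist}((s,z),\mathcal C)\rangle^{-N}. \tag{26}
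$$
If $|\kappa|/\lambda$ is small, the cutoff avoids $|\xi|=\mu$. Then $|E_i|\lesssim\lambda^C\langle\nu(|s|+|z|)\rangle^{-N}$, which implies (26). Otherwise $|\xi|\sim\lambda$, and we use
$$
\frac1{|\xi|^2-(\mu+i0)^2}=\frac i{|\xi|+\mu}\int_0^\infty e^{is'(\mu-|\xi|)}ds'.
$$
Integration by parts in $\mu$ gives $\langle\lambda(s-s')\rangle^{-N}$. Suppose $(s',z)\notin\mathcal C$, and use the variable $(\xi-\kappa)/\nu$. The gradient of the phase $z\cdot\xi-s'|\xi|$ has size at least $\nu|z-s'e_\kappa|/2$. Its higher derivatives are $O(\nu\theta s')$, and hence are bounded by a constant times that quantity. Integration by parts in $\xi$ gives $\langle\nu|z-s'e_\kappa|\rangle^{-N}$, and (26) follows.

Enlarge the cone to
$$\mathcal C'=\{|z-se_\kappa|\le2C_1\theta s+\lambda^c/\nu\}.$$
Outside $\mathcal C'$, the distance to $\mathcal C$ is $\gtrsim\lambda^c/\nu+\theta(|s|+|z|)$. Hence $|E_i|\lesssim\lambda^{-N}\mathcal M$ there.

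Call $\kappa$ *good* if
$$|x-y-te_\kappa|\le2C_1\theta t+(m+1)\lambda^c/\nu.$$
If $\kappa$ is not good, at least one kernel in (25) is evaluated outside $\mathcal C'$. Also, some $|s_i|\ge|t|/(m+1)$, and
$$
\big|t-|x|-|y|\big|\le\sum_{i=0}^m\big|s_i-|z_{i+1}-z_i|\big|+2\sum_{i=1}^m|z_i| .
$$
Thus (25) is bounded by the stated error. There are $O(\lambda^n)$ such terms.

Let $f$ be the sum of $\Gamma_\kappa(D)P_y$ over good $\kappa$. Since $\lambda^c/\nu\le\theta|t|$, every good $\kappa$ satisfies $|e_\kappa-(x-y)/t|\lesssim\theta$. Hence the Fourier supports of $f$ and $Af$ lie in a tube of length $O(\lambda)$ and radius $O(\nu)$. Its volume is $O(\lambda^n\theta^{2\sigma})$.

Obtain $g$ from $P_x$ by a Fourier cutoff that is smooth at scale $\nu$, equals $1$ on the reflection of this tube, and is supported in a comparable tube. Both $f$ and $g$ are sources, since $\nu\ge\lambda^c$. Plancherel's theorem gives their norms. ∎

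**Lemma 12.** *(a) If all $U_i\in\{0,V\}$, then*
$$|I_t[A]|\lesssim\lambda^{n-m}\langle t\rangle^{-\sigma}\Lambda^{-\tau}\prod|W_i|_{\delta'}.$$
*(b) If $A$ is free, $\theta\ge\theta_0$, and each $W_i$ has Fourier support in $|\xi|\le\lambda\theta$, then*
$$|I_t[A]|\lesssim\lambda^{n-m}\min\{\theta^\sigma\langle t\rangle^{-\sigma},\ \theta^{2\sigma}\}\,\Lambda^{-\tau}\prod|W_i|_\delta.$$

*Proof.* Normalize the norms of the $W_i$ to be $1$.

(a) Choose $\epsilon>0$ with $(1-\epsilon)(\delta'-d)\ge\tau+\epsilon\sigma$. Put $T=T_0\Lambda^{1-\epsilon}$ and $Z=\max(\langle x\rangle,\langle y\rangle)$. Note that $\langle t\rangle\lesssim\max(Z,\Lambda)$.

Reversing the chain if necessary, the last assertion of Lemma 10 gives
$$\lambda^{m-n}|I_t[A^T]|\lesssim(T/Z)^\sigma\Lambda^{-\epsilon N}\lesssim\langle t\rangle^{-\sigma}\Lambda^{-\tau}.$$
Telescope $A-A^T$, using $R_V-R_{V^T}=-R_{V^T}(V-V^T)R_V$. This gives finitely many chains of length $m$ or $m+1$, each containing a potential of the form $W-W^T$. For each of them, apply (9) and the better of (23) and (24), after a reversal if needed. The resulting bound is $\lambda^{n-m}$ times
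$$T^{d-\delta'}\min(Z^{-\sigma},T^{-\sigma})\lesssim\Lambda^{-\tau}\max(Z,\Lambda)^{-\sigma}.$$

(b) We may assume $\theta\le1$, by (a). The minimum in (b) is at least $\lambda^{-\sigma}\langle t\rangle^{-\sigma}$. By (a) and (9), we may therefore replace each $W_i$ by $W_i^S$, where $S=\lambda^{\sigma/(\delta-\delta')}$.

Now decompose as in (a). All the resulting potentials are Schwartz functions with Fourier support in $|\xi|\le3\lambda\theta$, and they satisfy $\|\langle z\rangle^\tau W\|_1\lesssim\lambda^C$. Lemma 11 applies to each chain, in either orientation, with an acceptable error.

Each estimate used in (a) involves $P_y$ only through the factor $\mathcal E_{P_y}$. Replacing $P_y$ by $f$ thus gains $\theta^\sigma$, which is the first bound. For the second, replace both sources, gaining $\theta^{2\sigma}$. Use (22) for $A^T$, and use (21) with $T^{2b-\delta'}\lesssim\Lambda^{-\tau}$ for the other chains. ∎

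**Proof of Proposition 6.** Lemma 7 treats the first term of (5). Lemma 12(a), with $m=n$, treats the remainder.

For $2\le m<n$, put $B(W)=I_t[(R_0W)^mR_0]$. Let $\nu_i=2^i\lambda\theta_0$, and let $j\ge0$ be the first index with $\nu_j\ge\lambda$. Write
$$
B(V)=B(V_{\nu_0})+\sum_{i=1}^j\big(B(V_{\nu_i})-B(V_{\nu_{i-1}})\big)+\big(B(V)-B(V_{\nu_j})\big).
$$
At $\theta=\theta_0$, the minimum in Lemma 12(b) is at most $\lambda^{1-\sigma}|t|^{-\sigma}$. Expand the differences by multilinearity. Apply Lemma 12(a) to the last one, and Lemma 12(b) to all other terms. This gives
$$
|B(V)|\lesssim\lambda^{n-m}|t|^{-\sigma}\Lambda^{-\tau}\Big(\lambda^{1-\sigma}+\sum_{i=1}^j\nu_i^{-k}(\nu_i/\lambda)^\sigma+\lambda^{-k}\Big).
$$
The bracket is $O(\lambda^{-k})$, since $k\le\sigma-1$. This proves Proposition 6 and Theorem 1. ∎

**Remark 13.** Let $V$ vary in a small $|\cdot|_{3/2}$-neighbourhood of a fixed real potential $V_*$ with $|V_*|_{7/4}<\infty$. Since $2b<3/2$, the constants $K$, $T_0$, and those in (2) and Lemma 8(b) are uniform. Apart from these, $V$ enters only through chains with at most $n+1$ potentials and two perturbed resolvents. Each perturbed resolvent costs at most $C(1+|V|_d)^3$ in Lemma 10. Hence the constant in Theorem 1 is at most $C(1+\|V\|_{\mathcal B^k_\delta})^{n+7}$ on this neighbourhood.

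## 7. Proofs of Theorems 2 and 4

For any real $s$ we can write
$$
\mu^{-s}\chi(\mu)=\sum_{\lambda\ge1\text{ dyadic}}\lambda^{-s}\varphi_\lambda(\mu/\lambda), \tag{27}
$$
where the $\varphi_\lambda$ range over a finite subset of $C_c^\infty(0,\infty)$.

**Proof of Theorem 2.** It suffices to take $\delta=\delta_n$. Write $\Phi_\lambda[U]$ for the operator $\Phi_\lambda(t)$ associated with a potential $U$. We have
$$R_U-R_{U'}=-R_0(1-UR_U)(U-U')(1-R_{U'}U')R_0.$$
Local smoothing gives $\int_{\mu\sim\lambda}\|\langle z\rangle^{-3/4}R_0f\|_2^2\,d\mu\lesssim\lambda^{-2}\|f\|_2^2$. Hence, by Stone's formula, (2) and (9), for large $S$,
$$\|\Phi_\lambda[V^S]\|_{2\to2}\lesssim\lambda^{-1},\qquad\|\Phi_\lambda[V^S]-\Phi_\lambda[V]\|_{2\to2}\lesssim\lambda^{-1}S^{-1/4}.$$

Multiplication by $\eta(\cdot/S)$ enlarges Fourier supports by at most $1$. Thus $\|V^S\|_{\mathcal B^k_{\delta_n+\epsilon}}\lesssim S^\epsilon$ for each $\epsilon>0$. By Remark 13,
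$$\|\Phi_\lambda[V^S]\|_{1\to\infty}\lesssim S^{(n+7)\epsilon}\lambda^{n-2-k}|t|^{-\sigma}.$$
Choose $\epsilon$ with $(n+7)\epsilon\alpha<(1-\alpha)/4$. Interpolate for $\Phi_\lambda[V^{S_0}]$, with $S_0$ large, and for the differences $\Phi_\lambda[V^{2S}]-\Phi_\lambda[V^S]$. Summing over $S=2^iS_0$ gives
$$\|\Phi_\lambda[V]\|_{p'\to p}\lesssim\lambda^{\alpha(n-1-k)-1}|t|^{-\alpha\sigma}.$$
Together with the free estimate and the hypothesis on $s$, this shows that
$$A_\lambda=\lambda^{-s}e^{it\sqrt G}\varphi_\lambda(\sqrt G/\lambda)$$
has $L^{p'}\to L^p$ norm $O(|t|^{-\alpha\sigma})$, uniformly in $\lambda$.

To sum in $\lambda$, take $\varphi=1$ on the supports of all the $\varphi_\lambda$, and put $Q_\lambda=\varphi(\sqrt{G_0}/\lambda)$. By Lemma 5, $A_\lambda-Q_\lambda A_\lambda Q_\lambda$ has norm $O(\lambda^{-2}|t|^{-\alpha\sigma})$, which is summable. The main terms are summed by Cauchy–Schwarz and the Littlewood–Paley inequality $\sum\|Q_\lambda f\|_{p'}^2\lesssim\|f\|_{p'}^2$, valid for $1<p'\le2$. ∎

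**Proof of Theorem 4.** We may take $t>0$. Choose $\tau>1$ with $\delta>\delta_n+\tau$. Use (27) with $s=r$, and take $\varphi$ as just above. Write
$$
f_\lambda(\mu):=\lambda^{-r}e^{it\mu^2}\varphi_\lambda(\mu/\lambda)=\lambda^{-r}\varphi(\mu/\lambda)\int c_\lambda(s)e^{is\mu}ds,
$$
where $c_\lambda(s)=(2\pi)^{-1}\int e^{it\mu^2-is\mu}\varphi_\lambda(\mu/\lambda)\,d\mu$.

Let $K_\lambda(x,y)$ be the kernel of $P(f_\lambda(\sqrt G)-f_\lambda(\sqrt{G_0}))P$. Both $K_\lambda$ and the kernel of $P\Phi_\lambda(s)P$ are trivially $O(\lambda^n)$. So the terms with $\lambda^2t\le1$ contribute $O(t^{-n/2})$ to $\sum|K_\lambda|$.

Suppose $\lambda^2t>1$, and let $J_\lambda=[\lambda t/C,C\lambda t]$ with $C$ large. Van der Corput's lemma gives $|c_\lambda|\lesssim t^{-1/2}$. Integration by parts gives $\int_{\mathbb R\setminus J_\lambda}|c_\lambda|\lesssim(\lambda^2t)^{-N}$. Since $n-2-k-r=\sigma$, Proposition 6 and (4) yield
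$$
|K_\lambda(x,y)|\lesssim t^{-n/2}\int_{J_\lambda}\langle s-|x|-|y|\rangle^{-\tau}ds+\lambda^n(\lambda^2t)^{-N}.
$$
The intervals $J_\lambda$ have bounded overlap, and $\tau>1$. Therefore $\sum_\lambda|K_\lambda(x,y)|\lesssim t^{-n/2}$.

By (3), removing the factors $P$ costs $\sum\lambda^{-2}t^{-n/2}$. Finally, $G_0^{-r/2}\chi(\sqrt{G_0})$ is bounded on $L^1$, so the free part satisfies the same estimate. ∎

## 8. Proof of Theorem 3

Both examples use a spherical mirror that refocuses a wave at its source. The same focusing mechanism underlies [GV].

**(a)** Let $W=(1-|z|^2)^k_+$, which belongs to $\mathcal B^k_\delta$ for every $\delta$. Take $x=y=0$. By (6) and integration by parts in $\mu$, $I_{-2}[R_0WR_0]=O(\lambda^{-N})$. The same bound holds for the contribution of $|z|\le1/2$ to $I_2[R_0WR_0]$.

On $1/4\le r\le1$, the free kernel asymptotics give
$$r^{n-1}(R_0(\mu)P_0)^2=e^{2i\mu r}\mu^{n-3}\big(c_n^2+O(\mu^{-1})\big),$$
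where the error bound holds with all $r$-derivatives. For smooth $h$ vanishing near $0$, we have the standard endpoint expansion
$$\int_0^1e^{2i\mu r}(1-r)^kh(r)\,dr=\Gamma(k+1)(2i\mu)^{-k-1}e^{2i\mu}h(1)+O(\mu^{-k-2}).$$
It follows that
$$I_2[R_0WR_0]=C_0\lambda^{n-2-k}(1+O(\lambda^{-1})),$$
where $C_0$ is a nonzero multiple of $\int\psi(u)u^{n-4-k}du>0$.

For $V=\varepsilon W$, Section 6 bounds the second Born term at $t=\pm2$ by $C\varepsilon^2\lambda^{n-2-k}$, with $C$ independent of $\varepsilon$. The other terms of (5) are $O_\varepsilon(\lambda^{n-3-k})$. By (4) and complex conjugation, for small $\varepsilon\neq0$ and large $\lambda$,
$$|(\Phi_\lambda(2)P_0,P_0)|\gtrsim\lambda^{n-2-k}.$$
This proves the first claim, since $\|P_0\|_1\sim1$.

The free contribution to this pairing is $O(\lambda^{-N})$. If (1) holds, Lemma 5 therefore gives
$$\lambda^{n-2-k}\lesssim\lambda^s\|P_0\|_{p'}^2\sim\lambda^{s+2n/p}.$$
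Thus $s\ge\alpha n-2-k$.

**(b)** Let $0\le\varphi\not\equiv0$ be supported in a compact interval $J$ on which $\chi=1$. Choose nonnegative bumps $f$ on $\mathbb R^n$ and $h$ on $\mathbb R$, with $f$ radial and $h$ even. Take their supports so small that $\hat f(\xi)>0$ for $|\xi|\in J$ and $\hat h(2\mu)>0$ for $\mu\in J$. Set
$$W_j(z)=r_j^{-\delta}h(|z|-r_j),\qquad U_j=\sum_{i\le j}W_i,\qquad V=\sum_{j\ge1}W_j,$$
where the radii $r_{j+1}\ge2r_j$ will be chosen inductively. Then $V$ has the required decay.

Fix $b$ with $1<2b<\delta$. If $r_1$ is large, every $|U_j|_{2b}$ is small, so (2) is uniform in $j$. For $\mu\in J$ write
$$u=R_{U_{j-1}}f=R_0F,\qquad F=f-U_{j-1}u.$$
The function $F$ is radial and compactly supported. By the trace lemma, its Fourier transform on $|\xi|=\mu$ is a number $F_*(\mu)$ with $|F_*/\hat f-1|\le1/10$, again if $r_1$ is large. As $r\to\infty$,
$$u=c_n\mu^{\sigma-1}r^{-\sigma}e^{i\mu r}\big(F_*(\mu)+O_j(r^{-1})\big).$$

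The resolvent identity gives
$$(R_{U_j}f,f)=(R_{U_{j-1}}f,f)-(W_ju,u)+(R_{U_j}W_ju,W_ju).$$
Keep $r_1,\dots,r_{j-1}$ fixed, take $\lambda=1$, and let $r_j\to\infty$. The first term is smooth in $\mu$, because $U_{j-1}$ has compact support. Its contribution to $I_{\pm2r_j}$ is thus $O(r_j^{-N})$. The third term is $O(r_j^{2b-2\delta})=o(r_j^{-\delta})$. For the second,
$$(W_ju,u)=c_n^2|S^{n-1}|\,r_j^{-\delta}e^{2i\mu r_j}\mu^{n-3}\big(\hat h(2\mu)F_*(\mu)^2+o(1)\big).$$

Since $\operatorname{Re}F_*^2\ge\hat f^2/2$, we obtain $|I_{2r_j}[R_{U_j};f,f]|\ge c_0r_j^{-\delta}$ for large $r_j$, with $c_0>0$ independent of $j$. By the Riemann–Lebesgue lemma, $|I_{-2r_j}[R_{U_j};f,f]|\le c_0r_j^{-\delta}/4$ for large $r_j$. Replacing $U_j$ by $V$ changes these quantities by $O(r_{j+1}^{2b-\delta})$, which is negligible if $r_{j+1}$ is then chosen large enough.

By Stone's formula,
$$|(e^{-2ir_j\sqrt G}\varphi(\sqrt G)f,f)|\gtrsim r_j^{-\delta}.$$
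On the other hand, (1) and Lemma 5 would bound the left side by $Cr_j^{-\alpha\sigma}$. This is impossible if $\alpha\sigma>\delta$. ∎

The Corollary follows from Theorem 2 with $k=(n-5)/2$, and from Theorem 3 with $\alpha$ close to $1$.
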